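# 'Beyond quantum theory' revisited again: which decision processes are wave function collapses?

Claude

*Autonomous unpublished manuscript*

**Abstract**

It is shown that the identification of wave function collapse with a decision process, proposed by Conrad et al. (1988) and Josephson (2002), has a sharp limit of testability. Consider an observer with finite memory, measured by the rank $r$ of its response statistics. If all questions have two answers, any collapse model that fits sequences of up to $18r^4$ questions fits all sequences, and the existence of a model is decidable. When a model exists, $\lceil r/2\rceil$ qubits suffice and $\lfloor r/2\rfloor$ may be needed. If three answers are allowed, existence is undecidable even for finite-state machines, and some such machines require an infinite-dimensional Hilbert space.

---

Brian Josephson's tribute to Michael Conrad (Josephson 2002) contains a proposal definite enough to be turned into mathematics. Following Conrad et al. (1988), it pairs the state vector with a signal and its collapse with a decision. Drawing on Stapp (2001), it then suggests that an observer might be describable as an information processor and yet escape quantum description. It gives no criterion for when this happens. I take the pairing literally here (see Table 1), and ask how far such a criterion can exist.

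*[Table 1 about here]*

On the side of information processing, fix finitely many questions, each with finitely many answers. A *letter* $s=(x,a)$ records that question $x$ received answer $a$, and a *history* is a word $w=s_1\cdots s_n$. A *decision process* is a function $p\ge0$ on histories such that $p(\emptyset)=1$ and $\sum_a p(w(x,a))=p(w)$ for all $w,x$. Its *rank* is that of the infinite matrix $p(uv)$. Equivalently, the rank is the least size $r$ of a matrix presentation
$$p(w)=\phi\,T_w\,\eta,\qquad T_w=T_{s_1}\cdots T_{s_n}.$$
In a presentation of least size, the rows $\phi T_u$ with $|u|<r$ span, as do the columns $T_v\eta$ with $|v|<r$ (Berstel and Reutenauer 2011). A *machine* has finitely many internal states and an initial distribution. Given its state and a question, it draws its answer and next state at random. Its rank is at most its number of states.

On the quantum side, a *model* consists of a Hilbert space of any dimension, a density operator $\rho$, and for each question mutually orthogonal projectors $P_{x,a}$ summing to $1$. It is a model of $p$ if the von Neumann–Lüders collapse rule gives
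$$p(w)=\operatorname{Tr}(P_w\rho P_w^*),\qquad P_w=P_{s_n}\cdots P_{s_1},$$
for every history.

Such models have since been applied to human judgement (Wang and Busemeyer 2013), and some decision processes are known to have none (Khrennikov et al. 2014). The closest work is that of Fritz (2010), who characterised the processes having a model when there are exactly two yes/no questions, and expected more questions or more answers to be very hard. Budroni et al. (2013) showed that fitting the histories up to a *fixed* length is a semidefinite program, which leaves open whether any fixed length suffices. Monras and Winter (2016) and Fanizza et al. (2024) studied finite rank with arbitrary quantum operations in place of collapses. In that setting an infinite-dimensional realisation always exists, while a finite-dimensional one need not. Undecidability is known for the outcomes of a given device (Eisert et al. 2012) and for single-round Bell experiments (Slofstra 2020; Fu et al. 2021). Neither concerns whether a finite machine, questioned indefinitely, has a model.

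**Theorem.** *The number of questions is arbitrary throughout.*

*(a) Let $p$ have rank $r$ and two answers per question. Any model agreeing with $p$ on histories of length at most $18r^4$ is a model of $p$. The existence of a model is decidable from a rational presentation of $p$.*

*(b) If such a $p$ has a model, it has one on $\lceil r/2\rceil$ qubits. For each $r\ge3$, some yes/no machine of rank at most $r$ has a model, but none on fewer than $\lfloor r/2\rfloor$ qubits.*

*(c) For machines with rational probabilities and at most three answers per question, having no model is equivalent to the halting problem. No computable function of the machine bounds the length of history needed to exclude all models.*

*(d) Some such machine has a model, but none of finite dimension.*

Two simple facts will be used. Call a model *reduced* if the ranges of the operators $P_w\rho^{1/2}$ span a dense subspace. Restricting to the closure of that span does not alter the statistics, and neither does purifying $\rho$ to a vector $\Psi$. For a pure model, write $H_n$ for the span of the $P_w\Psi$ with $|w|\le n$.

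**Lemma 1.** *In a reduced model of $p$, if $p(uv)=0$ for all $u$, then $P_v=0$. If $p(ust)=p(us)/2$ and $p(usts)=p(us)/4$ for all $u$, then $P_sP_tP_s=P_s/2$.*

*Proof.* The squared Hilbert–Schmidt norms of $P_vP_u\rho^{1/2}$ and $(P_sP_tP_s-P_s/2)P_u\rho^{1/2}$ are $p(uv)$ and $p(usts)-p(ust)+p(us)/4$. ∎

**Lemma 2.** *For rational data, it is decidable whether some model agrees with $p$ up to length $n$. If one does for every $n$, then $p$ has a model.*

*Proof* (following Navascués et al. 2008 and Budroni et al. 2013). Inside $H_n$, replace $P_{x,a}$ by the projector onto $P_{x,a}H_{n-1}$, assigning any remainder to one of the answers. The action on $H_{n-1}$ is unchanged. So the dimension can be bounded computably, and the decision procedure of Tarski (1951) applies. For the second statement, models give states on the universal C\*-algebra generated by the projectors. Take a weak\* limit point and its GNS representation. ∎

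I begin with **the proof of (a)**. Suppose a pure model agrees with $p$ up to length $N=18r^4$. Regard its Hilbert space as real, using the real part of the inner product, and let $H$ be the reduced real space. Take a presentation of $p$ of size $r$. Agreement up to length $2r$ gives $T_sT_t=\delta_{st}T_s$ whenever $s,t$ belong to the same question. Put
$$X_x=P_{x,+}-P_{x,-},\qquad J_x=2(T_{x,+}-T_{x,-}),\qquad Z\circ Y=ZY+YZ^*.$$
The map $Z\mapsto Z\circ$ preserves commutators, and
$$X_x\circ Y=2(P_{x,+}YP_{x,+}-P_{x,-}YP_{x,-}).\tag{1}$$
This identity is familiar from the geometry of state spaces (Alfsen and Shultz 2003), and it is what makes two answers special. For any noncommutative polynomial $f$ with $|u|+\deg f\le N$, it gives
$$\langle P_u\Psi,\,(f(X\circ)1)\,P_u\Psi\rangle=\phi\,T_u\,f(J)\,\eta.\tag{2}$$

Write $Y\equiv_kY'$ if $Y-Y'$ vanishes on $H_k$. Taking the commutator of both sides with an $X_x$ lowers $k$ by at most one.

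Let $\ell$ be a linear combination of nested commutators of the questions, of odd degrees at most $n$, and call $\ell(J)\eta$ its *vector*. Then $Y=\ell(X)$ is symmetric and $Y\circ(Y\circ1)=4Y^2$. Taking $f=\ell^2$ in (2) therefore shows that
$$\ell(J)\eta=0\quad\Longrightarrow\quad \ell(X)\equiv_{N-2n}0.\tag{3}$$
Thus a dependence in the observer's memory becomes a dependence between operators.

*Step 1: a short list of commutators.* List a maximal set of questions with independent vectors, and call these basic. Keep adding expressions $[x,[y,\ell]]$, with $x,y$ basic and $\ell$ listed, as long as one can be found whose vector is independent of those listed. This yields at most $r$ odd entries, of degree at most $2r-1$. Now add the even entries $[x,\ell]$, for every basic $x$ and odd entry $\ell$. There are $d\le2r^2$ entries in all, of degree at most $2r$.

Let $\mathcal Z$ be the real vector space with the entries as a formal basis, and let $\hat z$ be the operator obtained from $z\in\mathcal Z$ by substituting the $X_x$. For basic $x$, define a linear map $A_x$ on $\mathcal Z$. It sends an odd entry $\ell$ to $[x,\ell]$, and sends $[y,\ell]$ to the combination of odd entries having the same vector as $[x,[y,\ell]]$. Every entry is reached from a basic question by these maps.

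Put $k=N-4r-2$. By (3), every $X_x$, basic or not, agrees on $H_k$ with some $\hat z$. For basic $x$, (3) also gives
$$[X_x,\hat z]\equiv_k\widehat{A_xz}.\tag{4}$$
Commutation with $\hat z$ is a polynomial of degree at most $2r$ in commutations with basic $X_x$. Hence each $[\hat z,\hat z']$ agrees on $H_{k-2r}$ with some $\hat z''$.

*Step 2: a basis with scalar squares.* Let $A_x$ act on $\mathcal Z\otimes\mathcal Z$ as $A_x\otimes1+1\otimes A_x$, and put $\widehat{z\otimes z'}=\hat z\hat z'$. Then (4) holds for tensors, with $k-2r$ in place of $k$.

Let $Q$ be the smallest subspace invariant under the $A_x$ and containing $y\otimes y$ for every basic $y$. It is spanned by the images of these tensors under fewer than $d^2$ applications of the maps. Since $X_y^2=1$, every element of $Q$ acts as a scalar on $H_{k'}$, where
$$k'=k-2r-d^2\ \ge\ 6r^4\ \ge\ 2r(d+1).$$
For $g$ in the group generated by the $e^{tA_x}$, the space $Q$ contains $gy\otimes gy$. The vectors $gy$ span an invariant subspace containing the basic questions, so they span $\mathcal Z$. Thus $\mathcal Z$ has a basis $z_1,\dots,z_d$ with every $\hat z_i^{\,2}$ scalar on $H_{k'}$.

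*Step 3: the space is finite-dimensional.* Let $W_j\subset H_{2rj}$ be spanned by the products of at most $j$ operators $\hat z_i$, applied to $\Psi$. In a product of $d+1$ factors, Step 1 allows the factors to be reordered modulo $W_d$. Some factor occurs twice, and Step 2 removes it. So $W_{d+1}=W_d$.

It follows that $W_d$ is invariant under every $X_x$, whence $H=W_d$. The congruences above are therefore identities, and the $X_x$ generate a Lie algebra of dimension at most $d$.

*Step 4: agreement at all lengths.* The operators $K_x=(X_x\circ)\oplus J_x$ generate a Lie algebra of dimension $e\le d+r^2\le3r^2$. It is spanned by commutators of degree at most $e$.

The span of its elements satisfying $K^3=4K$ is invariant under conjugation by exponentials, so it is an ideal. It contains the generators, so it is the whole algebra. Choose a basis of such elements. By reordering factors, every polynomial in the $K_x$ equals a combination of ordered monomials in this basis with exponents at most two. It therefore equals a polynomial in the $K_x$ of degree at most $2e^2\le N$.

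Hence (2), with $u$ empty, holds for every $f$. The polynomial $(K_x^2\pm2K_x)/8$ acts as $Y\mapsto P_{x,\pm}YP_{x,\pm}$ on the first summand and as $T_{x,\pm}$ on the second. So the model reproduces $p$ on every history. Decidability follows from Lemma 2. ∎

For **the proof of (b)**, keep this real, reduced, finite-dimensional model. Let $\mathfrak g$ be the Lie algebra generated by $1$ and the $X_x$. It is closed under transposition, so $\mathfrak g=\mathfrak k\oplus\mathfrak p$, with $\mathfrak k$ antisymmetric and $\mathfrak p$ symmetric. Its complexification $\mathfrak g_{\mathbb C}$ is reductive, with Hermitian part $\mathfrak p+i\mathfrak k$.

Choose a maximal commuting subspace $\mathfrak a$ of $\mathfrak p$, and extend it to a maximal commuting subspace $\mathfrak h$ of $\mathfrak p+i\mathfrak k$. Separating real and imaginary parts gives $\mathfrak h=\mathfrak a+i\mathfrak t$ with $\mathfrak t\subset\mathfrak k$. The complex span of $\mathfrak h$ is a Cartan subalgebra of $\mathfrak g_{\mathbb C}$.

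*Step 1: $\mathfrak a$ and $\mathfrak h$ are spanned by involutions*, meaning operators of square $1$. The span $\mathfrak p'$ of the involutions in $\mathfrak p$ is invariant under conjugation by $\exp\mathfrak k$. So $\mathfrak p'+[\mathfrak p',\mathfrak p']$ is a subalgebra containing the generators, which gives $\mathfrak p'=\mathfrak p$ and $\mathfrak k=[\mathfrak p,\mathfrak p]$. Conjugation by $\exp(i\mathfrak p)$ then shows that involutions span $\mathfrak p+i\mathfrak k$ as well.

Now apply the convexity theorem of Kostant (1973). It says that, in a real Lie algebra of matrices closed under adjoints, the orthogonal projection of a self-adjoint element $Y$ onto a maximal commuting subspace of the self-adjoint part is a convex combination of unitary conjugates of $Y$ lying in that subspace. Conjugates of involutions are involutions, so the claim follows.

*Step 2: comparison with the rank.* Let $F_1,\dots,F_c$ be the joint eigenprojectors of $\mathfrak a$, with distinct eigenvalue functionals $\mu_1,\dots,\mu_c$. Their span $C$ is the associative algebra generated by $\mathfrak a$.

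Let $M$ be the span of the $P_w^*P_w$. Let $\mathcal N$ consist of the symmetric $Y$ with $\langle P_u\Psi,YP_u\Psi\rangle=0$ for all $u$. By the definition of rank, $\dim M/(M\cap\mathcal N)=r$. Since the model is reduced, $\mathcal N$ contains no nonzero positive semidefinite operator. By (1), both $M$ and $\mathcal N$ are invariant under $Z\circ$ for all $Z\in\mathfrak g$. Acting on $1\in M$, we obtain $\mathfrak p\subset M$ and $C\subset M$.

I claim that $(C+\mathfrak p)\cap\mathcal N=0$. Let $Y=Y_0+Y_1\in\mathcal N$, with $Y_0\in C$ and $Y_1\in\mathfrak p$. Under $\circ$, the space $\mathfrak a$ acts on the block $(i,j)$ by $\mu_i+\mu_j$. Because involutions span $\mathfrak a$, the equation $\mu_i+\mu_j=2\mu_l$ forces $i=j=l$. Hence each $F_lYF_l$ lies in $\mathcal N$.

The operator $\sum_lF_lY_1F_l$ is the component of $Y_1$ in the joint kernel of $\operatorname{ad}\mathfrak a$. It lies in $\mathfrak p$ and commutes with $\mathfrak a$, so it lies in $\mathfrak a$. Thus $F_lYF_l$ is a multiple of $F_l$, and must vanish. This gives $Y_0\in\mathfrak a$, so $Y\in\mathfrak p$. But then $2Y^2=Y\circ Y\in\mathcal N$, and $Y=0$.

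As $C\cap\mathfrak p=\mathfrak a$, the claim yields $\dim\mathfrak p-\dim\mathfrak a\le r-c$.

Now $\mathfrak t$ acts by commuting antisymmetric maps on the orthogonal complement of $\mathfrak a$ in $\mathfrak p$. The action is faithful, since an element of $\mathfrak k$ commuting with $\mathfrak p$ is trace-orthogonal to $[\mathfrak p,\mathfrak p]=\mathfrak k$. Therefore
$$\dim\mathfrak t\le\lfloor (r-c)/2\rfloor .$$

*Step 3: counting weights.* A weight of $\mathfrak h$ on $H\otimes\mathbb C$ is fixed by its restriction to $\mathfrak a$ and its values $\pm1$ on $\dim\mathfrak t$ further involutions. Since $c\le2^{\lceil c/2\rceil}$, the number of distinct weights is at most
$$c\,2^{\lfloor(r-c)/2\rfloor}\le2^{\lceil r/2\rceil}.$$

Multiplicities are handled by the standard argument for minuscule representations (cf. Serre 1979). Each root $\alpha$ is nonzero on some involution in $\mathfrak h$, so an $\alpha$-string contains at most two weights. Two weights differing by $\alpha$ are then exchanged by the reflection in $\alpha$. So the weights of an irreducible constituent form the Weyl orbit of its highest weight. They have multiplicity one, and inequivalent constituents share none.

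The direct sum of one copy of each constituent thus has dimension at most $2^{\lceil r/2\rceil}$. Tracing out the multiplicity spaces transfers the state to it, with the same statistics. Unused dimensions may be added to fill out the qubits.

*Step 4: the lower bound.* This uses anticommuting observables, as in Tsirelson (1987). Take an even number $m\ge2$ of questions. Let the machine repeat its last answer if the last question is repeated, and otherwise toss a fair coin. For every $x$, its initial behaviour is the average of its behaviours after $(x,+)$ and $(x,-)$, so its rank is at most $m+1$.

Anticommuting involutions in the maximally mixed state give a model. Conversely, by Lemma 1, the $X_x$ anticommute in any reduced model, whichever state the machine starts in. This forces dimension at least $2^{m/2}$. Taking $m=r-1$ settles odd $r$.

For even $r$ take $m=r-2$, and let an initial fair coin choose between this machine and one that always says yes. The rank is at most $r$, and a direct sum gives a model. In any model, the state following a "no" generates an invariant subspace on which the $X_x$ anticommute. That subspace is proper, because for $y\ne x$
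$$p((x,+)(y,+))=\tfrac58\ne\tfrac38=\tfrac12\,p((x,+)).$$
So the dimension exceeds $2^{r/2-1}$. ∎

A third answer changes matters, because it lets an observer reply "elsewhere". In **the proof of (c) and (d)**, this keeps two walkers localised on graphs, so that their statistics need only finite memory while an unseen group element is carried along. The use of two commuting copies of a group, tied together along a diagonal, goes back to Mihailova (1958).

*Step 1: the graphs.* Let $\Gamma$ be a finitely presented group and $g_0$ a word in its generators. Attach an extra disc to the presentation complex along $g_0$, triangulate, and delete the interior of one triangle $\Delta_0$ inside that disc. This effectively produces a finite connected simplicial complex with fundamental group $\Gamma$, in which the boundary of $\Delta_0$ is conjugate to $g_0^{\pm1}$. Call the other triangles *filled*.

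Let $G$ be the graph of vertices and edges. For each triangle $\Delta$, including $\Delta_0$, choose a corner $i_\Delta$. Form $G'$ from $G$ by joining a new vertex $b_\Delta$ to $i_\Delta$ alone, for each $\Delta$. Define a set of pairs of vertices by
$$S=\{(i,i):i\in G\}\ \cup\ \{(l,b_\Delta):\Delta\text{ a triangle},\ l\text{ a corner of }\Delta\}.$$
If $j_0,k_0$ are the unchosen corners of $\Delta_0$, put $\sigma_0=(j_0,b_{\Delta_0})$ and $\tau_0=(k_0,b_{\Delta_0})$.

*Step 2: the machine.* Work in $\mathbb R^G\otimes\mathbb R^{G'}$, with basis indexed by pairs of vertices. Each factor carries two kinds of question:

- For each vertex $i$, there is a question with projectors $D_i=|i\rangle\langle i|$ and $1-D_i$.
- For each edge $ij$, there is a question with projectors $(D_i+D_j\pm X_{ij})/2$ and $1-D_i-D_j$, where $X_{ij}=|i\rangle\langle j|+|j\rangle\langle i|$.

Denote these projectors by $\Pi_s$, and their products by $\Pi_w$. Let $\Omega_{\sigma\tau}=1/|S|$ for $\sigma,\tau\in S$, except that $\Omega_{\sigma_0\tau_0}=\Omega_{\tau_0\sigma_0}=0$. All other entries of $\Omega$ are zero. Define
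$$p(w)=\operatorname{Tr}(\Pi_w\Omega\,\Pi_w^*).$$

Although $\Omega$ is not positive semidefinite, $p$ is a decision process. Normalisation is clear. Call $|i\rangle$, and $|i\rangle\pm|j\rangle$ for an edge $ij$, *local vectors*. Each tensor factor of $\Pi_w$ is either a diagonal projector or a multiple of $|f\rangle\langle f'|$ with $f,f'$ local. So $p(w)$ is a nonnegative combination of numbers $\langle\zeta|\Omega|\zeta\rangle$, where $\zeta$ is a tensor product of two local vectors.

If the support of $\zeta$ omits $\sigma_0$ or $\tau_0$, this number is $(\sum_{\sigma\in S}\zeta_\sigma)^2/|S|$. Otherwise the support lies in $\{j_0,k_0\}\times\{i_{\Delta_0},b_{\Delta_0}\}$, which meets $S$ only in $\sigma_0,\tau_0$, and the number is $(\zeta_{\sigma_0}^2+\zeta_{\tau_0}^2)/|S|$. Hence $p\ge0$.

Up to scalars there are only finitely many $\Pi_w$, and the rational number $p(ws)/p(w)$ depends only on $s$ and the class of $\Pi_w$. The classes with $p(w)>0$ are therefore the states of a machine generating $p$. It can be computed from the presentation and $g_0$.

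*Step 3: if $g_0\ne1$, there is a model.* Using a spanning tree, label each move $i\to j$ of $G$ by $g_{ji}=g_{ij}^{-1}\in\Gamma$, so that the product around each filled triangle is $1$ and that around $\Delta_0$ is not. Label the new edges of $G'$ by $1$, and put $g_{ii}=1$.

Adjoin a third factor $\ell^2(\Gamma)$, with the commuting unitaries $L_g|h\rangle=|gh\rangle$ and $R_g|h\rangle=|hg^{-1}\rangle$. In the projectors, multiply $|j\rangle\langle i|$ by $L_{g_{ji}}$ on the first graph and by $R_{g_{ji}}$ on the second. Write $\tilde E$ for the result of this linear substitution in any combination $E$ of the $D_i$ and $X_{ij}$. Take the state
$$\Psi=|S|^{-1/2}\sum_{\sigma\in S}|\sigma\rangle|h(\sigma)\rangle,\qquad h(i,i)=1,\quad h(l,b_\Delta)=g_{l\,i_\Delta}.$$

On either graph, $\Pi_sE\Pi_s$ is again such a combination, and its substituted form is $\tilde\Pi_s\tilde E\tilde\Pi_s$. It is enough to check this when $E$ is a single $D_i$ or $X_{ij}$. At most two edges are then involved. They form a forest, so their labels can be removed by conjugating with a unitary diagonal in the vertices.

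By induction, if $\Pi_w^*\Pi_w=E\otimes E'$, the model assigns $w$ the probability $\langle\Psi,\tilde E\tilde E'\Psi\rangle$. This equals $p(w)$ provided that
$$\langle h(\tau)|L_gR_{g'}|h(\sigma)\rangle=|S|\,\Omega_{\tau\sigma}$$
whenever $\sigma,\tau\in S$ are equal or adjacent in each coordinate, with $g,g'$ the labels of the two moves. The case $\sigma=\tau$ is trivial. Up to reversal there are three others:

- From $(i,i)$ to $(j,j)$, the left side is $1$, since $g_{ji}g_{ji}^{-1}=1$.
- From $(i_\Delta,i_\Delta)$ to $(l,b_\Delta)$, it is $1$ by the definition of $h$.
- From $(l,b_\Delta)$ to $(l',b_\Delta)$, it is $1$ if $g_{l'l}\,g_{l\,i_\Delta}=g_{l'i_\Delta}$ and $0$ otherwise. The equation fails exactly for the pair $\sigma_0,\tau_0$.

These are the required values.

*Step 4: any model represents $\Gamma$ with $g_0$ acting nontrivially.* Take a pure reduced model. Now let $D_i$ denote its "yes" projector for vertex $i$, and $X_{ij}$ the difference of its $\pm$ projectors for edge $ij$, with primes for the second graph.

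By Lemma 1, every vanishing product of the $\Pi_s$ also vanishes in the model. So the $D_i$ are orthogonal and sum to $1$, and $X_{ij}^2=D_i+D_j$. Projectors from different graphs commute, because $P_sP_tP_{s'}=0$ when $s\ne s'$ answer one question and $t$ belongs to the other graph. The second part of Lemma 1 gives $D_iX_{ij}D_i=0$. Hence
$$U_{ji}=D_jX_{ij}D_i$$
maps the range of $D_i$ unitarily onto that of $D_j$, and $X_{ij}=U_{ji}+U_{ij}$. The same holds with primes.

Put $\Psi_{l,b}=D_lD'_b\Psi$. Its squared norm is $1/|S|$ for $(l,b)\in S$, and zero otherwise. Histories of length two fix the expectations of $X_{ij}X'_{ij}$, $D_iX'_{ib}$ and $X_{ij}D'_b$. Equality in the Cauchy–Schwarz inequality then gives
$$U_{ji}U'_{ji}\Psi_{i,i}=\Psi_{j,j}\tag{5}$$
for every edge of $G$. For a triangle $\Delta=\{i,j,k\}$, with $i=i_\Delta$ and $b=b_\Delta$, it likewise gives
$$U'_{bi}\Psi_{i,i}=\Psi_{i,b},\qquad U_{ji}\Psi_{i,b}=\Psi_{j,b},\qquad U_{ki}\Psi_{i,b}=\Psi_{k,b}.$$
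With $U_\Delta=U_{ik}U_{kj}U_{ji}$, it follows that
$$\operatorname{Re}\langle\Psi_{i,i},U_\Delta\Psi_{i,i}\rangle=\operatorname{Re}\langle\Psi_{k,b},U_{kj}\Psi_{j,b}\rangle=\Omega_{(k,b),(j,b)}.\tag{6}$$
This is $1/|S|$ for filled triangles and $0$ for $\Delta_0$.

Fix a vertex $o$ of $G$ and let $\xi=\Psi_{o,o}$. Products of the $U_{ji}$ along loops represent $\pi_1(G,o)$ unitarily on the range of $D_o$. For any path $\gamma$ from $o$ to $i=i_\Delta$, equation (5) gives $U_\gamma\xi=(U'_\gamma)^*\Psi_{i,i}$. Since primed and unprimed operators commute,
$$\langle\xi,U_\gamma^*U_\Delta U_\gamma\xi\rangle=\langle\Psi_{i,i},U_\Delta\Psi_{i,i}\rangle .$$
By (6), the loop that follows $\gamma$, circles $\Delta$ and returns fixes $\xi$ if $\Delta$ is filled. It does not fix $\xi$ if $\Delta=\Delta_0$.

The loops of the first kind generate the kernel of $\pi_1(G,o)\to\Gamma$. Being normal, this kernel fixes the whole orbit of $\xi$. The closed span of the orbit therefore carries a representation of $\Gamma$ in which $g_0$ acts nontrivially. It is finite-dimensional if the original model was.

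*Step 5: conclusion.* The machine has no model exactly when $g_0=1$. By the Novikov–Boone theorem, the halting problem reduces to deciding this equation (Rotman 1995, ch. 12). Conversely, by Lemma 2, a search through increasing lengths halts exactly when there is no model. A computable bound on the length needed would turn that search into a decision procedure, so none exists. This proves (c).

For (d), take for $\Gamma$ the group of Higman (1951), which is infinite and finitely presented and has no nontrivial finite quotient. Take any $g_0\ne1$. Step 3 supplies a model. Finitely generated matrix groups are residually finite (Mal'cev 1940), so every finite-dimensional representation of $\Gamma$ is trivial. Step 4 then excludes finite-dimensional models. ∎

Some limits of these results should be kept in view. They concern the literal identification of decisions with collapses, with a fixed family of projectors for each question and no intervening dynamics. With arbitrary quantum operations and unlimited memory, every decision process can be reproduced. Nothing here shows that a physical organism violates quantum mechanics. The statements concern exact probabilities, and the exponent in $18r^4$ is not claimed to be optimal.

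Within these limits, Josephson's question of knowability has a definite answer. For the yes/no questions of Stapp's account, an observer of finite memory either behaves exactly as a system of about $r/2$ qubits, or departs from every collapse model within $18r^4$ questions. Once a third answer is admitted, one may hold a complete finite description of an observer as an information processor, and still have no general method of telling whether the corresponding quantum description exists.

| Collapse description | | Decision description |
|---|---|---|
| complete family of projectors | ⇔ | question |
| state after history $u$ | ⇔ | memory vector $\phi T_u$ |
| collapse by $P_s$ | ⇔ | update by $T_s$ |
| anticommutator with $X_x$ (two answers) | ⇔ | contrast $J_x$ between yes and no |
| at most $\lceil r/2\rceil$ qubits, if a model exists (two answers) | ⇔ | memory of rank $r$ |
| possibly infinite dimension, existence undecidable (three answers) | ⇔ | finite-state machine |

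Table 1. The correspondence of Conrad et al. (1988) in the form studied here. The last two rows summarise the theorem.
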